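# Stochastic MPECs without Strong Monotonicity: Analytic Regularization Paths and Near-Optimal Distributed Implicit Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Complexity guarantees for implicit methods in stochastic mathematical programs with equilibrium constraints (SMPECs) typically require a strongly monotone lower level, and they certify only Goldstein stationarity. We remove both restrictions for distributed two-stage SMPECs whose lower-level variational inequality is merely monotone and carries an additive Gaussian shock. We prove that the law of the Tikhonov-regularized equilibrium extends to an entire function of the regularization parameter, although the equilibrium itself may jump. The unregularized law is therefore within $O(2^{-k})$, in total variation, of an explicit signed combination of $k+1$ regularized laws. The weights are bounded, and every regularization parameter is at least of order $k^{-2}$. For Lipschitz data, this yields an $(\eta,\epsilon)$-Goldstein stationary point from $\tilde{\mathcal O}(n\eta^{-1}\epsilon^{-3})$ scenarios, where $n$ is the upper-level dimension. Up to logarithms, this is the optimal zeroth-order rate for problems with no lower level. For smooth data over any fixed compact convex set, the implicit function has a Lipschitz gradient, and $\tilde{\mathcal O}(n^{3/2}\epsilon^{-3})$ scenarios suffice for $\mathbb E\|\nabla f\|\le\epsilon$. For bilevel programs, the latter bound improves to $\tilde{\mathcal O}(\epsilon^{-3})$. No constraint qualification, strict complementarity or error bound is assumed.

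## 1 Introduction

In a mathematical program with equilibrium constraints (MPEC), a leader chooses $x$ and the followers respond with a solution of a variational inequality (VI) parametrized by $x$ [2]. For a closed convex set $Z$ and a map $F$, we write $\mathrm{SOL}(Z,F)$ for the set of $z\in Z$ such that $F(z)^\top(z'-z)\ge0$ for all $z'\in Z$. The implicit approach substitutes the response into the leader's cost and minimizes over $x$ alone.

**Stochastic MPECs.** Stochastic versions go back to Patriksson and Wynter [3]. Cui, Shanbhag and Yousefian [4] obtained complexity guarantees by randomized smoothing, and Ebrahimi, Shanbhag and Yousefian [1] extended them to networks. Both works assume strong monotonicity and a Lipschitz implicit function. The concluding section of [1] asks for guarantees when the lower level is only monotone.

For Lipschitz objectives, faster outer methods are available [5, 6, 7], and matching zeroth-order lower bounds have recently appeared [8, 9]. In bilevel programming, Goldstein guarantees are known for strongly convex lower levels with linear constraints [10, 11]. Strong convexity has also been replaced by Polyak–Łojasiewicz or error bound conditions [12, 13]. Some additional hypothesis is needed: with a merely convex lower level the implicit function can be discontinuous, and zero-respecting algorithms can fail to make any progress [12].

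> **Gaps and goals.** Linear recourse problems, matrix games and KKT systems are monotone but not strongly monotone. Moreover, even under strong monotonicity, active constraints make the response nonsmooth. We ask whether the randomness of a two-stage model can remove both obstacles without worsening the rate.

We study the following problem over $m$ agents:

$$
\begin{aligned}
&\underset{x\in\mathbb R^n}{\text{minimize}}\quad f(x)\triangleq\frac1m\sum_{i=1}^m\mathbb E\big[h_i(x,z_i(x,\xi_i),\zeta_i)\big]\\
&\text{subject to}\quad z_i(x,\xi_i)\in\mathrm{SOL}\big(Z_i(x,\zeta_i),\,F_i(x,\bullet,\zeta_i)-u_i\big).
\end{aligned}\tag{P}
$$

The scenario is $\xi_i=(\zeta_i,u_i)$. The law of $\zeta_i$ is arbitrary, and $u_i\sim N(0,\sigma^2I_p)$ is an independent shock to the followers' marginal costs. The maps $F_i(x,\bullet,\zeta_i)$ are only assumed to be monotone.

**Main contributions.** Table 1 summarizes the rates.

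*Table 1. Total number of scenarios, with the remaining problem constants fixed. The first row uses the root-mean-square residual, and the others use the mean residual.*

| Result | Lower level | Stationarity | Scenarios |
|---|---|---|---|
| [1], inexact two-stage | strongly monotone | Goldstein | $\mathcal O(n^{3/2}\eta^{-4/3}\epsilon^{-4})$ |
| [6], with exact solves | strongly monotone | Goldstein | $\mathcal O(n\eta^{-1}\epsilon^{-3})$ |
| Theorem 2 | monotone, with shock | Goldstein | $\tilde{\mathcal O}(n\eta^{-1}\epsilon^{-3})$ |
| Theorem 3 | monotone, with shock | classical | $\tilde{\mathcal O}(n^{3/2}\epsilon^{-3})$ |
| Theorem 3, bilevel case | convex, with shock | classical | $\tilde{\mathcal O}(\epsilon^{-3})$ |

**(1)** *Analyticity.* Theorem 1 shows that the law of a shocked equilibrium depends analytically on every Lipschitz perturbation of the map, with bounds that are uniform over all monotone maps. Corollary 1 then reduces a monotone VI to a few well-conditioned strongly monotone ones, with exponentially small error in law.

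**(2)** *Lipschitz data.* The implicit function is well defined and Lipschitz, which we prove rather than assume. Theorem 2 recovers the best rate known under strong monotonicity, up to logarithms.

**(3)** *Smooth data.* The implicit function has a Lipschitz gradient (Proposition 1), and Theorem 3 computes classical stationary points. To our knowledge, this rate is new for general convex feasible sets even under strong monotonicity.

Several ingredients are borrowed.

- We parametrize a monotone graph in Minty's way, as developed by Alberti and Ambrosio [14]. The resulting change of variables is related to those for monotone shifts of Gaussian measures [15].
- Gaussian shocks are known to smooth a response when $x$ enters only as a linear cost [16]. Random tilts are used for other purposes in [11, 17].
- Extrapolation in a regularization parameter is studied in [18], and well-conditioned extrapolation from Chebyshev nodes in [19].
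- Our bilevel estimator adapts the finite-difference hypergradients of [20, 21], which assume strong convexity and smooth unconstrained responses.
- The outer iterations are those of [5, 6] and [22].

What we add is the analyticity theorem and the estimators it makes possible.

**Outline.** Section 2 contains examples and background. Section 3 proves the analyticity theorem. Sections 4 and 5 treat Lipschitz and smooth data, and Section 6 concludes. Three routine proofs are in the Appendix.

**Notation.** Norms are Euclidean or spectral, $\mathbb B$ is the unit ball, and $\mathbb S$ is the unit sphere of $\mathbb R^n$. We write $\Pi_Z$ for the projection, $\mathcal N_Z$ for the normal cone, and $I$ for the identity. The vector $g$ is standard Gaussian in $\mathbb R^p$. For a complex measure, $\|\nu\|=\sup_{|\varphi|\le1}|\int\varphi\,d\nu|$. Lipschitz continuity in $(x,z)$ refers to $\|x-x'\|+\|z-z'\|$. The letter $C$ denotes absolute constants, and $\tilde{\mathcal O}$ hides logarithms.

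## 2 Preliminaries and background

### 2.1 Motivating examples

**(i) Linear recourse.** A follower minimizes $(c(x)-u)^\top z$ over a nonempty bounded polyhedron $\{z:Az\le b(x,\zeta)\}$. The VI map is constant in $z$, so its modulus of strong monotonicity is zero. The projection onto this polyhedron is Lipschitz in $b$ [23], so such moving sets are covered by Section 4.

**(ii) Monotone games.** Followers play a monotone game, for instance a zero-sum game, and each has a private shock to its marginal costs. The strategy sets may be arbitrary compact convex sets. With smooth costs, this is covered by Section 5.

### 2.2 Challenges and their resolution

Take $n=p=1$, $Z=[-1,1]$ and $F(x,z)=-x$.

**(i)** *The response jumps.* It equals $\mathrm{sgn}(x+u)$, which is discontinuous in $x$ in every scenario. For $h=z$, the two-point gradient estimator with radius $r$ has second moment of order $1/r$.

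**(ii)** *Regularization is biased.* Adding $\mu z$ to $F$ makes the response $1/\mu$-Lipschitz. For $h=|z|$, however, it changes the implicit function by $-\mu\rho(x)+\mathcal O(\mu^2)$, where $\rho$ is the density of $u$. A single regularized problem thus needs $\mu=\mathcal O(\epsilon)$, which costs further powers of $1/\epsilon$.

**(iii)** *Regularized responses have kinks.* Hence they admit no high-order expansion in $\mu$ within a scenario.

We resolve these difficulties by expanding the *law* of the response. Regularization can be viewed as changing only the weight that the shock places on the fixed graph of $F+\mathcal N_Z$. That weight is a Gaussian factor times a polynomial in $\mu$.

### 2.3 Nonsmooth analysis and randomized smoothing

For a Lipschitz function $f$, let $\partial f$ be the Clarke subdifferential and let $\partial_\eta f(x)=\mathrm{conv}\bigcup_{\|x'-x\|\le\eta}\partial f(x')$. Let $f^r(x)$ be the average of $f$ over $x+r\mathbb B$. We use the following standard facts, with $v$ uniform on $\mathbb S$.

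**Lemma 1.**

(i) [24; 1, Lemma 1 and Proposition 2] The function $f^r$ is continuously differentiable, and
$$\nabla f^r(x)=\tfrac n{2r}\mathbb E[(f(x+rv)-f(x-rv))v]\in\partial_rf(x).$$

(ii) [25] If $\chi$ is odd and $\ell$-Lipschitz on $\mathbb S$, then $\mathbb E\chi(v)^2\le2\ell^2/n$. If $\chi$ is $\ell$-Lipschitz on $\mathbb R^p$, then $\mathbb Ee^{\chi(g)}\le\exp(\mathbb E\chi(g)+\ell^2/2)$.

(iii) [26] A continuous monotone VI on a nonempty compact convex set $Z\subseteq D\mathbb B$ has a nonempty convex solution set. Suppose that the map is $\mu$-strongly monotone and $L$-Lipschitz. Then changing it by at most $\delta$ moves the solution by at most $\delta/\mu$. The extragradient method finds a feasible point within $\delta$ of the solution in $\mathcal O((L/\mu)\log(2+D/\delta))$ map evaluations and projections.

## 3 The law of a monotone equilibrium

In this section $Z\subseteq D\mathbb B$ is a nonempty compact convex subset of $\mathbb R^p$, the map $F:Z\to\mathbb R^p$ is continuous and monotone, and $u\sim N(0,\sigma^2I_p)$. Fix $w$ such that

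$$w\ge D>0,\qquad w\ge\mathbb E\max_{z\in Z}g^\top z.\tag{1}$$

The choice $w=\sqrt p\,D$ is always valid, and for a probability simplex $w=\mathcal O(\sqrt{\log(2p)})$ suffices. Put
$$t\triangleq\sigma/w,\qquad R\triangleq t/\sqrt p.$$
For a Lipschitz map $B:Z\to\mathbb C^p$, let $\|B\|_*=\max\{\mathrm{Lip}(B),\,\sup_Z\|B\|/D\}$. We extend the density of $u$ to $\mathbb C^p$ by $\rho(a)=(2\pi\sigma^2)^{-p/2}\exp(-a^\top a/2\sigma^2)$, without complex conjugation.

For $y\in\mathbb R^p$, let $s(y)$ be the unique point of $\mathrm{SOL}(Z,F+tI-y)$. Then $y-ts(y)\in(F+\mathcal N_Z)(s(y))$, and $s$ is $1/t$-Lipschitz. Define

$$\Psi_B(y)\triangleq y-ts(y)+B(s(y)),\qquad J_B(y)\triangleq\rho(\Psi_B(y))\det\nabla\Psi_B(y).\tag{2}$$

Let $\nu[B]$ be the image under $s$ of the complex measure $J_B(y)\,dy$.

For almost every $y$, both $s$ and $B\circ s$ are differentiable. At such a point write
$$K=\nabla s(y),\qquad U=I-tK,\qquad N=\nabla(B\circ s)(y),$$
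so that $\nabla\Psi_B=U+N$.

**Lemma 2.** The following hold at such a point.

(i) For real $e$, we have $\|Ue\|^2+t^2\|Ke\|^2\le\|e\|^2$ and $\|Ne\|\le\mathrm{Lip}(B)\|Ke\|$.

(ii) If $B$ is real and $F+B$ is monotone, then $\det(U+N)\ge0$.

(iii) If $\mu\in\mathbb C$ and $|\mu|\le t$, then $|\det(U+\mu K)|\le1$.

*Proof.* (i) Differentiating the monotonicity inequality of $F+\mathcal N_Z$ along $(s(y),y-ts(y))$ gives $(Ke)^\top Ue\ge0$. Expanding $\|Ue+tKe\|^2=\|e\|^2$ proves the first bound. The second follows from difference quotients.

(ii) Since $\Psi_B(y)\in(F+B+\mathcal N_Z)(s(y))$, we also have $(Ke)^\top(U+N)e\ge0$. Hence $K^\top(U+\theta N)$ has a positive semidefinite symmetric part for every $\theta\in[0,1]$.

We claim that $U+\theta N+\mu K$ is nonsingular whenever $\mathrm{Re}\,\mu>0$. Let $e\in\mathbb C^p$ lie in its kernel. Taking the real part of the Hermitian product with $Ke$ gives $\mathrm{Re}\,\mu\,\|Ke\|^2\le0$, so $Ke=0$. Then $Ne=0$ by (i) and $Ue=e$, which forces $e=0$.

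At $(\theta,\mu)=(0,t)$ the matrix is $I$. Its determinant is therefore positive for all $\theta\in[0,1]$ and real $\mu>0$. Take $\theta=1$ and let $\mu\downarrow0$.

(iii) By the claim with $B=0$, the real polynomial $\det(U+\mu K)$ has no root in the open right half-plane. It equals $1$ at $\mu=t$. Factoring it into real linear and quadratic factors shows that its coefficients are nonnegative. Thus
$$|\det(U+\mu K)|\le\det(U+|\mu|K)\le\det(U+tK)=1.\qquad\square$$

**Theorem 1 (Analyticity of the equilibrium law).** All perturbations below are Lipschitz maps on $Z$.

(a) **[Representation]** If $B$ is real and $F+B$ is monotone, then $\mathrm{SOL}(Z,F+B-u)$ is almost surely a single point, and this point has law $\nu[B]$.

(b) **[Analyticity]** The map $(\lambda_1,\lambda_2)\mapsto\nu[\lambda_1B_1+\lambda_2B_2]$ is entire on $\mathbb C^2$ in the total variation norm.

(c) **[Uniform bounds]** We have $\|\nu[B]\|\le150$ whenever $\|B\|_*\le R$. The same bound holds for $B=\mu I$ on the larger disc $|\mu|\le t$.

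*Proof.* For $a\in\mathbb C^p$ and $y=\sigma g$,

$$\frac{|\rho(y+a)|}{\rho(y)}\le\exp\Big(-\frac{g^\top\mathrm{Re}\,a}{\sigma}+\frac{\|\mathrm{Im}\,a\|^2}{2\sigma^2}\Big).\tag{3}$$

(b) For almost every $y$, the value $J_{\lambda_1B_1+\lambda_2B_2}(y)$ is entire in $(\lambda_1,\lambda_2)$. On bounded sets of parameters, $\Psi_B(y)-y$ and $\nabla\Psi_B(y)$ are uniformly bounded. By (3), $|J_B(y)|$ is then at most a constant multiple of the integrable function $\rho(y)e^{c\|y\|}$, for some $c$. So $J_B$ is entire with values in $L^1$. Taking the image under $s$ is linear and does not increase the norm.

(c) Let $\|B\|_*\le R$. By Lemma 2(i) and the Cauchy–Schwarz inequality, every real unit vector $e$ satisfies
$$\|(U+N)e\|\le\|Ue\|+R\|Ke\|\le\sqrt{1+1/p}.$$
Hadamard's inequality gives $|\det(U+N)|\le e^{1/2}$.

Apply (3) with $a=B(s(y))-ts(y)$. Since $\sup\|B\|\le RD\le\sigma/\sqrt p$, the exponent is at most $\chi(g)+1/2$, where
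$$\chi(g)=w^{-1}\max_{z\in Z}g^\top z+\|g\|/\sqrt p.$$
This function is $2$-Lipschitz and has mean at most $2$. Lemma 1(ii) gives $\int|J_B|\le e^{1/2}e^{1/2}e^4<150$.

For $B=\mu I$, the determinant is at most $1$ in modulus by Lemma 2(iii). The exponent in (3) is at most $\sigma^{-1}(t-\mathrm{Re}\,\mu)\max_Zg^\top z+1/2$, and $0\le t-\mathrm{Re}\,\mu\le2t$. The same lemma gives $\int|J_B|\le e^{9/2}$.

(a) If $\Psi_B(y)=u$, then $s(y)\in\mathrm{SOL}(Z,F+B-u)$. Conversely, each solution $z$ arises from exactly one such $y$, namely $y=u-B(z)+tz$. The area formula for Lipschitz maps [27] and Lemma 2(ii) therefore give, for Borel $\varphi\ge0$,
$$\int\varphi(s(y))J_B(y)\,dy=\int\rho(u)\sum_{z\in\mathrm{SOL}(Z,F+B-u)}\varphi(z)\,du.$$
For $\varphi=1$ the left side is finite, so almost every solution set is finite. A nonempty finite convex set is a point. The identity now identifies the law of that point. $\square$

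To exploit analyticity, we need an extrapolation rule that avoids very small $\mu$ and has bounded weights. For $r>0$ and an integer $k\ge1$, set

$$\mu_j=\frac r{4k^2}\Big(1+k^2\sin^2\frac{j\pi}{2k}\Big),\qquad a_j=\prod_{l\ne j}\frac{\mu_l}{\mu_l-\mu_j},\qquad j=0,\dots,k.\tag{4}$$

The next lemma is classical in nature and is proved in the Appendix.

**Lemma 3.** We have $\mu_j\in[r/(4k^2),r/2]$, $\sum_ja_j=1$ and $A\triangleq\sum_j|a_j|\le4$. If $\phi$ is entire, with values in a Banach space, and $\|\phi\|\le M$ on $|\mu|\le r$, then
$$\Big\|\phi(0)-\sum_ja_j\phi(\mu_j)\Big\|\le4M\,2^{-k}.$$

**Corollary 1 (Reduction to strongly monotone problems).** Let $z_\mu(u)$ solve the VI with map $F+\mu I-u$ on $Z$, and use (4) with $r=t$. Every bounded Borel function $\varphi$ satisfies
$$\Big|\mathbb E\varphi(z_0(u))-\sum_{j=0}^ka_j\,\mathbb E\varphi(z_{\mu_j}(u))\Big|\le600\cdot2^{-k}\sup|\varphi|,\qquad\min_j\mu_j=\frac\sigma{4wk^2}.$$

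*Proof.* Apply Lemma 3 to $\phi(\mu)=\nu[\mu I]$ and use Theorem 1. $\square$

We also need the first variation $\nu'[E]\triangleq\frac d{d\lambda}\nu[\lambda E]\big|_{\lambda=0}$. It is linear in $E$ by Theorem 1(b).

**Lemma 4.**

(i) For $0<\mu\le t$, we have $\mathbb E\|\nabla z_\mu(u)\|\le5/t$.

(ii) For real Lipschitz $\varphi$ and $E$, we have $|\int\varphi\,d\nu'[E]|\le(5/t)\,\mathrm{Lip}(\varphi)\sup\|E\|$. In particular, $\nu'[E]$ annihilates constants.

(iii) If $F$ is the gradient of a convex function and $\varphi_1,\varphi_2$ have Lipschitz gradients, then $\int\varphi_1\,d\nu'[\nabla\varphi_2]=\int\varphi_2\,d\nu'[\nabla\varphi_1]$.

*Proof.* (i) The map $\Psi=\Psi_{\mu I}=I-(t-\mu)s$ is a bi-Lipschitz bijection, because $(t-\mu)s$ is a contraction. Also $z_\mu\circ\Psi=s$. The Jacobian $X=U+\mu K$ is a convex combination of $I$ and $U$, so $\|X\|\le1$ and hence $|\det X|\,\|X^{-1}\|\le1$. Changing variables, and using (3) and Lemma 1(ii),
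$$\mathbb E\|\nabla z_\mu(u)\|=\int\|KX^{-1}\|\,|\det X|\,\rho(\Psi(y))\,dy\le\frac1t\int\rho(\Psi(y))\,dy\le\frac{e^{3/2}}t.$$

(ii) Fix $0<\mu\le t$. For small real $\tau$, let $z_{\mu,\tau}$ solve the strongly monotone VI with map $F+\mu I+\tau E-u$. Then $z_{\mu,\tau}=z_\mu(u-\tau E(z_{\mu,\tau}))$. Wherever $z_\mu$ is differentiable, it follows that
$$\partial_\tau z_{\mu,\tau}\big|_{\tau=0}=-\nabla z_\mu(u)\,E(z_\mu(u)).$$
The difference quotients are bounded by $\sup\|E\|/\mu$. By (i) and dominated convergence, the derivative of $\int\varphi\,d\nu[\mu I+\tau E]$ at $\tau=0$ obeys the stated bound. Let $\mu\downarrow0$, using Theorem 1(b).

(iii) For $\varphi=\varphi_1$ and $E=\nabla\varphi_2$, that derivative equals $-\mathbb E[\nabla\varphi_1(z_\mu)^\top\nabla z_\mu\nabla\varphi_2(z_\mu)]$. Here $z_\mu$ is the gradient of a convex conjugate, so $\nabla z_\mu$ is symmetric almost everywhere. Let $\mu\downarrow0$ again. $\square$

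## 4 Monotone SMPECs with Lipschitz data

**Assumption 1.** The maps $F_i$, $h_i$ and $\Pi_{Z_i}$ are jointly measurable, $\mathbb E|h_i(0,0,\zeta_i)|<\infty$, and $\inf f>-\infty$. For all $i$, $x$ and $\zeta$:

(i) The set $Z_i(x,\zeta)\subseteq D\mathbb B$ is nonempty, compact and convex, and it satisfies (1). For every $y$, the map $x\mapsto\Pi_{Z_i(x,\zeta)}(y)$ is $L_Z$-Lipschitz.

(ii) The map $F_i(x,\bullet,\zeta)$ is monotone on $Z_i(x,\zeta)$, and $F_i(\bullet,\bullet,\zeta)$ is $L_F$-Lipschitz on $\mathbb R^n\times D\mathbb B$.

(iii) The function $h_i(\bullet,\bullet,\zeta)$ is $L_i(\zeta)$-Lipschitz on $\mathbb R^n\times D\mathbb B$, where $\mathbb EL_i(\zeta_i)^2\le L_0^2$.

**Assumption 2.** The agents communicate over a connected undirected graph of diameter $d_{\mathcal G}$, and they draw scenarios independently.

Network averages are formed exactly on a spanning tree, in at most $2d_{\mathcal G}$ rounds. The root also broadcasts any common random numbers.

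**Remark 1.** By Theorem 1(a), for each $x$ the response is almost surely unique. The optimistic and pessimistic versions of (P) therefore have the same objective. The algorithms never observe $u_i$ separately from the scenario map $F_i-u_i$. Any Gaussian shock with covariance at least $\sigma^2I$ is covered, since the excess can be absorbed into $\zeta_i$.

Let $z_{i,\mu}(x,\xi)$ be the response when $\mu I$ is added to the map. Define
$$G\triangleq2L_0(1+L_Z)(1+L_Fw/\sigma).$$

**Lemma 5.** Let Assumption 1 hold and let $0<\mu\le t$. The function $x\mapsto h_i(x,z_{i,\mu}(x,\xi),\zeta)$ is Lipschitz with constant $(L_i(\zeta)/L_0)(t/\mu)G$. The implicit function $f$ is $5G$-Lipschitz.

*Proof.* Suppress $i$ and $\zeta$, and let $\delta=\|x-x'\|$. Put $z'=z_\mu(x',u)$ and $\lambda=u-F(x',z')-\mu z'$, so that $\lambda\in\mathcal N_{Z(x')}(z')$. Then $z'=\Pi_{Z(x')}(z'+\lambda/t)$.

Let $\tilde z=\Pi_{Z(x)}(z'+\lambda/t)$. We have $\|\tilde z-z'\|\le L_Z\delta$ and $\lambda+t(z'-\tilde z)\in\mathcal N_{Z(x)}(\tilde z)$. Hence $\tilde z=z_\mu(x,u+e)$, where
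$$e=F(x,\tilde z)-F(x',z')+(\mu-t)(\tilde z-z').$$
Moreover, $\|e\|\le c\delta$ with $c=L_F(1+L_Z)+tL_Z$. Consequently,

$$\|z_\mu(x',u)-z_\mu(x,u)\|\le L_Z\delta+\|z_\mu(x,u+e)-z_\mu(x,u)\|.\tag{5}$$

The last term is at most $c\delta/\mu$, and $L_0(1+L_Z+c/t)\le G$. This proves the first claim.

Let $f_\mu$ be the implicit function with regularized responses. Divide (5) by $\delta$ and apply the reverse Fatou lemma and Lemma 4(i). At every $x$,
$$\limsup_{x'\to x}\frac{|f_\mu(x')-f_\mu(x)|}{\|x'-x\|}\le L_0(1+L_Z+5c/t)\le5G.$$
Thus $f_\mu$ is $5G$-Lipschitz. Finally, $f_\mu\to f$ pointwise as $\mu\downarrow0$, by Theorem 1. $\square$

Use (4) with $r=t$. Agent $i$ draws a scenario $\xi$, a uniform direction $v\in\mathbb S$, and an index $j$ with probability $|a_j|/A$, all independently. With $x^\pm=x\pm\eta v/2$, it forms

$$\hat g_i(x)=A\,\mathrm{sgn}(a_j)\,\frac n\eta\Big[h_i\big(x^+,z_{i,\mu_j}(x^+,\xi),\zeta\big)-h_i\big(x^-,z_{i,\mu_j}(x^-,\xi),\zeta\big)\Big]v.\tag{6}$$

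**Algorithm 1 (Extrapolated implicit zeroth-order method).** The inputs are $x_0$, $\eta$, $\epsilon$ and a bound $\Delta_\eta\ge f(x_0)-\inf f+3G\eta$. Set
$$k=\Big\lceil\log_2\Big(2+\frac{10^4nL_0D}{\eta\epsilon}\Big)\Big\rceil,\qquad b=\Big\lceil\frac{nk^4}m\Big\rceil,\qquad V=24G,$$
$$M=\Big\lceil\frac{64V^2}{\epsilon^2}\Big\rceil,\qquad\tau=\frac\eta{2M},\qquad\alpha=\frac\tau{V\sqrt M},\qquad T=\Big\lceil\frac{8\Delta_\eta}{\eta\epsilon}\Big\rceil.$$
Starting from $x=x_0$, run $T$ epochs. In each epoch, record $x$, set $d=0$, and repeat the following $M$ times.

1. Draw a common uniform $\theta\in[0,1]$ and set $\tilde x=x+\theta d$.
2. Each agent computes $b$ independent copies of (6) at $\tilde x$. It solves each VI to distance $\eta\epsilon/(64nL_0)$ by the extragradient method.
3. Average the $mb$ vectors over the network to obtain $\bar g$.
4. Set $x\leftarrow x+d$, and then $d\leftarrow\Pi_{\tau\mathbb B}(d-\alpha\bar g)$.

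Return the recorded point $\hat x$ of a uniformly random epoch.

**Lemma 6.** If $\epsilon\le G$, then conditionally on the past and on $\tilde x$,
$$\|\mathbb E\bar g-\nabla f^{\eta/2}(\tilde x)\|\le\epsilon/4,\qquad\mathbb E\|\bar g\|^2\le V^2.$$

*Proof.* First suppose that the solves are exact. Apply Corollary 1, conditionally on $\zeta$, to $\varphi=h_i(x,\bullet,\zeta)-h_i(x,0,\zeta)$. Since $\sum_ja_j=1$, we obtain
$$\sup_x\Big|f(x)-\sum_ja_jf_{\mu_j}(x)\Big|\le600L_0D\,2^{-k}.$$
By Lemma 1(i), the bias is at most $1200\,nL_0D\,2^{-k}/\eta\le\epsilon/8$.

The bracket in (6) is odd in $v$. By Lemma 5, it is Lipschitz in $v$ with constant $4\eta k^2GL_i(\zeta)/L_0$. Lemma 1(ii) gives $\mathbb E\|\hat g_i\|^2\le512\,nk^4G^2$.

Inexact solves change each $\hat g_i$ by at most $\epsilon L_i(\zeta)/(8L_0)$. The total bias is therefore at most $\epsilon/4$, and the second moment is at most $520\,nk^4G^2$. Since $mb\ge nk^4$, independence gives
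$$\mathbb E\|\bar g\|^2\le(5G+\epsilon/4)^2+520G^2\le V^2.\qquad\square$$

**Theorem 2 (Guarantees for Lipschitz data).** Let Assumptions 1 and 2 hold, and let $\eta>0$ and $0<\epsilon\le G$.

(a) **[Stationarity]** Algorithm 1 returns $\hat x$ with $\mathbb E\,\mathrm{dist}(0,\partial_\eta f(\hat x))\le\epsilon$.

(b) **[Upper-level complexity]** It uses $\mathcal O(d_{\mathcal G}G^2\Delta_\eta\,\eta^{-1}\epsilon^{-3})$ communication rounds. The number of scenarios per agent is
$$\mathcal O\Big(\Big(1+\frac{nk^4}m\Big)\frac{G^2\Delta_\eta}{\eta\epsilon^3}\Big).$$

(c) **[Lower-level complexity]** Each scenario requires two values of $h_i$ and $\mathcal O(k^3(1+L_Fw/\sigma))$ map evaluations and projections.

*Proof.* Part (a) follows from Lemma 6 by the argument of [5, 6]. The Appendix gives the details, including the bias. There are $TM$ iterations, which proves (b). For (c), each VI has condition number at most $4k^2(1+L_F/t)$, and the logarithm in Lemma 1(iii) is $\mathcal O(k)$. $\square$

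**Remark 2.** Assumption 1 includes Lipschitz stochastic optimization with no lower level, by taking $h_i$ independent of $z$. For that class, $\Omega(n\eta^{-1}\epsilon^{-3})$ value queries are necessary in the parameter regimes of [8, 9]. In those regimes, Theorem 2 is optimal in $(n,\eta,\epsilon)$, up to logarithms, among methods that access $h_i$ through its values.

## 5 Monotone SMPECs with smooth data

**Assumption 3.** Assumption 1 holds with $D\ge1$ and with sets $Z_i$ that do not depend on $x$. There is $L\ge R$ such that $F_i$, $\nabla_xF_i$, $h_i$ and $\nabla_xh_i$ are $L$-Lipschitz in $(x,z)$ for every $\zeta$.

The *bilevel case* is the one in which, additionally, $F_i=\nabla_zP_i$ for a twice continuously differentiable function $P_i$, and $\nabla_zh_i$ exists and is $L$-Lipschitz. Put $\bar n=1$ in the bilevel case and $\bar n=n$ otherwise. Let
$$\kappa\triangleq L/R=\sqrt p\,wL/\sigma\ge1.$$
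In what follows we suppress $i$ and $\zeta$, and $\nu[\bullet]$ is built from the map $F(x,\bullet)$.

**Proposition 1 (Smoothness of the implicit function).** Under Assumption 3, $f$ is differentiable, and $\nabla f$ is Lipschitz with constant $L_f=1300LD\kappa^2$. Moreover, $d^\top\nabla f(x)$ is the average over $i$ and $\zeta$ of

$$\int d^\top\nabla_xh(x,\bullet)\,d\nu[0]+\int h(x,\bullet)\,d\nu'[\nabla_xF(x,\bullet)d].\tag{7}$$

*Proof.* Let $0<\|d\|\le1/(2\kappa)$ and $B=F(x+d,\bullet)-F(x,\bullet)$. Integrating $\nabla_xF$ along the segment gives
$$\|B\|_*\le L\|d\|,\qquad\sup_z\|B(z)-\nabla_xF(x,z)d\|\le L\|d\|^2/2.$$
By Theorem 1(a), the response at $x+d$ has law $\nu[B]$. The entire function $\lambda\mapsto\nu[\lambda B]$ is bounded by $150$ on the disc of radius $1/(\kappa\|d\|)\ge2$. Cauchy's estimates yield

$$\|\nu[B]-\nu[0]\|\le300\kappa\|d\|,\qquad\|\nu[B]-\nu[0]-\nu'[B]\|\le300\kappa^2\|d\|^2.\tag{8}$$

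Let $\tilde h=h(x,\bullet)-h(x,0)$, so that $|\tilde h|\le LD$. The increment of the conditional objective is
$$\int\big[h(x+d,\bullet)-h(x,\bullet)\big]\,d\nu[B]+\int\tilde h\,d(\nu[B]-\nu[0]).$$

By (8), the first integral differs from the first term of (7) by at most $(L/2+300L\kappa)\|d\|^2$. The second differs from $\int\tilde h\,d\nu'[B]$ by at most $300LD\kappa^2\|d\|^2$. By Lemma 4(ii), replacing $B$ with $\nabla_xF(x,\bullet)d$ costs at most $\frac52L\kappa\|d\|^2$, and $\tilde h$ may be replaced with $h(x,\bullet)$.

Expression (7) is linear in $d$, and Lemma 4(ii) bounds it uniformly in $\zeta$. After averaging, $f$ has at every point a first-order expansion with error at most $L_f\|d\|^2/2$ for small $d$. Hence both $\frac{L_f}2\|\bullet\|^2+f$ and $\frac{L_f}2\|\bullet\|^2-f$ are convex, and $\nabla f$ is $L_f$-Lipschitz. $\square$

Variance reduction needs a gradient estimator that is Lipschitz in $x$. Differentiating the response would not provide one. We instead use finite differences with a step that is only logarithmically small, and we remove their bias by extrapolation. With $v$ uniform on $\mathbb S$, define
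$$(E,\Theta)=\begin{cases}\big(\nabla_xF(x,\bullet)v,\ \ n\,h(x,\bullet)\,v\big)&\text{in general},\\[2pt]\big(\nabla_zh(x,\bullet),\ \ \nabla_xP(x,\bullet)\big)&\text{in the bilevel case.}\end{cases}$$
In both cases $E$ is bounded by $L$ and is $L$-Lipschitz in $(x,z)$, while $\Theta$ is $\bar nL$-Lipschitz in $z$.

Use (4) with $r=R/2$, and draw $\xi$ and $j$ as before. Let $z^\pm$ solve the VIs on $Z$ with maps
$$F(x,\bullet)+\mu_j\Big(I\pm\frac E{2L}\Big)-u.$$
These maps are $\mu_j/2$-strongly monotone. Set

$$\hat g_i(x)=A\,\mathrm{sgn}(a_j)\Big[\nabla_xh(x,z^+)+\frac L{\mu_j}\big(\Theta(z^+)-\Theta(z^-)\big)\Big].\tag{9}$$

**Lemma 7.** Let Assumption 3 hold.

(i) The average of $\mathbb E\hat g_i(x)$ over the agents is within $3000\,\bar nLD\kappa\,2^{-k}$ of $\nabla f(x)$.

(ii) We have $\mathbb E\|\hat g_i(x)\|^2\le\Sigma^2$, where $\Sigma=C\sqrt{\bar n}\,L\kappa k^2$.

(iii) For each fixed draw, $\hat g_i$ is Lipschitz with constant $\bar L=C\bar nL\kappa^2k^4$.

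*Proof.* (i) Subtracting a constant, assume that $\Theta(0)=0$. With $B^\pm=I\pm E/(2L)$, define
$$\phi(\mu)=\int\nabla_xh\,d\nu[\mu B^+]+\frac L\mu\int\Theta\,d\big(\nu[\mu B^+]-\nu[\mu B^-]\big).$$
Given $\zeta$ and $v$, the mean of (9) is $\sum_ja_j\phi(\mu_j)$. The singularity of $\phi$ at $0$ is removable, and
$$\phi(0)=\int\nabla_xh\,d\nu[0]+\int\Theta\,d\nu'[E].$$
By (7), the average of $\phi(0)$ over $i$, $\zeta$ and $v$ is $\nabla f(x)$. In the general case this uses $\mathbb Evv^\top=I/n$, and in the bilevel case it uses Lemma 4(iii).

On $|\mu|=R/2$ we have $\|\mu B^\pm\|_*\le R$. Theorem 1(c) gives
$$\|\phi(\mu)\|\le150L+600\,\kappa\,\bar nLD\le750\,\bar nLD\kappa.$$
Apply the maximum principle and Lemma 3.

(ii) Write $\mu=\mu_j$, so that $1\le L/\mu\le8\kappa k^2$. Lemma 1(iii) gives $\|z^+-z^-\|\le2$, which settles the bilevel case. In the general case, the same lemma shows that $z^\pm$ are $1$-Lipschitz in $v$. Also $z^-(v)=z^+(-v)$. So $h(x,z^+)-h(x,z^-)$ is odd and $2L$-Lipschitz in $v$, and Lemma 1(ii) bounds its second moment by $8L^2/n$.

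(iii) Replacing $x$ by $x'$ changes either map by at most $(L+\mu/2)\|x-x'\|$. Thus $z^\pm$ are $4L/\mu$-Lipschitz in $x$. The general case follows by composition. In the bilevel case, use
$$\Theta(z^+)-\Theta(z^-)=\int_0^1\nabla_xF\big(x,z^-+\theta(z^+-z^-)\big)^\top(z^+-z^-)\,d\theta$$
together with $\|z^+-z^-\|\le2$ and $\|\nabla_xF\|\le L$. $\square$

**Algorithm 2 (Extrapolated implicit variance-reduced method).** The inputs are $x_0$, $\epsilon$ and a bound $\Delta>f(x_0)-\inf f$. Set
$$k=\big\lceil\log_2(2+48000\,\bar nLD\kappa/\epsilon)\big\rceil,\qquad\hat L=\max\{L_f,\bar L\},\qquad\alpha=\frac\epsilon{4\hat L},$$
$$Q=\lceil\Sigma/\epsilon\rceil,\qquad S=\lceil8\hat L\Delta/\epsilon^2\rceil.$$
Solve all VIs accurately enough that each value of (9) has error at most $\epsilon/(32Q)$. For $l=0,\dots,S-1$:

1. If $Q$ divides $l$, let $d_l$ be the network average of $\hat g_i(x_l)$ over $\lceil512Q^2/m\rceil$ fresh draws per agent.
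2. Otherwise, let $d_l$ be $d_{l-1}$ plus the network average of $\hat g_i(x_l)-\hat g_i(x_{l-1})$ over $\lceil32Q/m\rceil$ fresh draws per agent. Both terms of each difference use the same draw.
3. Set $x_{l+1}=x_l-\alpha d_l/\|d_l\|$, with no move if $d_l=0$.

Return a uniformly random point $\hat x$ among $x_0,\dots,x_{S-1}$.

**Theorem 3 (Guarantees for smooth data).** Let Assumptions 2 and 3 hold, and let $0<\epsilon\le L$.

(a) **[Stationarity]** Algorithm 2 returns $\hat x$ with $\mathbb E\|\nabla f(\hat x)\|\le\epsilon$.

(b) **[Upper-level complexity]** It uses $\mathcal O(d_{\mathcal G}S)$ communication rounds, where $S=\tilde{\mathcal O}(1+L\kappa^2(\bar n+D)\Delta\epsilon^{-2})$. The total number of scenarios is
$$\tilde{\mathcal O}\Big(\frac{L^2\kappa^3\sqrt{\bar n}\,(\bar n+D)\Delta}{\epsilon^3}+\frac{\bar nL^2\kappa^2}{\epsilon^2}+mS\Big),$$
divided equally among the agents.

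(c) **[Lower-level complexity]** Each scenario requires $\mathcal O(\kappa k^3)$ projections and evaluations of $F_i$ and $E$.

*Proof.* Part (a) follows from Proposition 1 and Lemma 7 by the argument of [22]. The details are in the Appendix. Counting the draws gives $\mathcal O(SQ+Q^2+mS)$ scenarios, which proves (b).

For (c), each scenario involves at most four VIs, each with condition number $\mathcal O(\kappa k^2)$. An error $\delta$ in $z^\pm$ changes (9) by at most $C\bar nL\kappa k^2\delta$. The logarithm in Lemma 1(iii) is therefore $\mathcal O(k)$. $\square$

**Remark 3.** In the bilevel case, the method uses only projections and first derivatives of $h_i$ and $P_i$, and its bounds do not involve $n$. The exponent $3$ is the one known to be optimal for mean-squared smooth stochastic optimization with no lower level [28].

## 6 Concluding remarks

For two-stage SMPECs with a nondegenerate Gaussian shock, dropping strong monotonicity costs only logarithmic factors in the rate. With Lipschitz data, the ratio $\sigma/w$ takes the place of the strong monotonicity modulus. With smooth data, the nonsmoothness of the implicit problem also disappears.

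The shock is a substantive hypothesis. It must affect every lower-level coordinate, and in (P) it reaches the leader's cost only through the response. If a modeller adds it artificially, our guarantees concern the perturbed problem. We do not treat the shock-free monotone problem, for which [12] gives hardness results, or the single-stage model of [1]. We also make no claim that the dependence on $w/\sigma$ or $\kappa$, or the factor $n^{3/2}$ in Theorem 3, is optimal. Extending Corollary 1 to low-rank or non-Gaussian shocks is a natural next question.

## 7 Appendix

**Proof of Lemma 3.** The bounds on the nodes follow from (4). The $a_j$ are the Lagrange weights for evaluation at $0$. The rule is thus exact on polynomials of degree at most $k$, and $\sum_ja_j=1$. Since the nodes are positive and increasing, $a_j$ has sign $(-1)^j$.

Let $T_k$ be the Chebyshev polynomial. The polynomial $T_k\big(1-2(\mu/\mu_0-1)/k^2\big)$ equals $(-1)^j$ at $\mu_j$. Hence
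$$A=T_k(1+2/k^2)\le T_k(\cosh(2/k))=\cosh2<4.$$
By Cauchy's estimates, $\phi$ is within $M\sum_{l>k}2^{-l}=M2^{-k}$ of its Taylor polynomial of degree $k$ on $|\mu|\le r/2$. The two agree at $0$, which gives the error bound. $\square$

**Proof of Theorem 2(a).** Write $\bar f=f^{\eta/2}$, and index the iterations of one epoch by $l$. The query points $\tilde x_l$ lie within $M\tau=\eta/2$ of the recorded point $x^\circ$. By Lemma 1(i),
$$\gamma\triangleq\frac1M\sum_l\nabla\bar f(\tilde x_l)\in\partial_\eta f(x^\circ).$$
Averaging over $\theta$ and using Lemma 6,
$$\mathbb E[\bar f(x_l+d_l)-\bar f(x_l)]=\mathbb E[\nabla\bar f(\tilde x_l)^\top d_l]\le\mathbb E[\bar g_l^\top d_l]+\tau\epsilon/4.$$

For every $d\in\tau\mathbb B$, nonexpansiveness of the projection gives
$$2\alpha\,\bar g_l^\top(d_l-d)\le\|d_l-d\|^2-\|d_{l+1}-d\|^2+\alpha^2\|\bar g_l\|^2.$$
Sum over $l$ and choose $d$ of norm $\tau$ opposite to $\sum_l\bar g_l$. Taking expectations,
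$$\mathbb E\sum_l\bar g_l^\top d_l\le-\tau\,\mathbb E\Big\|\sum_l\bar g_l\Big\|+\tau V\sqrt M.$$
By Lemma 6 and orthogonality of martingale differences,
$$\mathbb E\Big\|\sum_l\bar g_l-M\gamma\Big\|\le V\sqrt M+M\epsilon/4.$$

Since $2V/\sqrt M\le\epsilon/4$, the expected decrease of $\bar f$ over the epoch is at least $\frac\eta2(\mathbb E\|\gamma\|-3\epsilon/4)$. The total decrease is at most $\bar f(x_0)-\inf f\le\Delta_\eta$. The average of $\mathbb E\|\gamma\|$ over the epochs is therefore at most $3\epsilon/4+2\Delta_\eta/(\eta T)\le\epsilon$. $\square$

**Proof of Theorem 3(a).** Let $d_l^*$ be the vector obtained along the actual iterates when the same draws are used with exact solves. Let $\bar g(x)$ be the average over the agents of $\mathbb E\hat g_i(x)$. Within each block of $Q$ iterations, $d_l^*-\bar g(x_l)$ is a martingale. Lemma 7(ii) and (iii) give
$$\mathbb E\|d_l^*-\bar g(x_l)\|^2\le\frac{\Sigma^2}{512Q^2}+Q\,\frac{\bar L^2\alpha^2}{32Q}\le\frac{\epsilon^2}{256}.$$
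The accumulated solver error is at most $2Q\cdot\epsilon/(32Q)=\epsilon/16$. The bias in Lemma 7(i) is at most $\epsilon/16$. Thus $\mathbb E\|d_l-\nabla f(x_l)\|\le3\epsilon/16$.

By Proposition 1,
$$f(x_{l+1})\le f(x_l)-\alpha\|\nabla f(x_l)\|+2\alpha\|d_l-\nabla f(x_l)\|+L_f\alpha^2/2.$$
Summing over $l$ and dividing by $\alpha S$ gives
$$\mathbb E\|\nabla f(\hat x)\|\le\frac\Delta{\alpha S}+\frac{3\epsilon}8+\frac\epsilon8\le\epsilon.\qquad\square$$
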